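\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Sym}{Sym}
\def\Aclass{\mathcal A^\delta_K}
\def\Hclass{\mathcal A^\delta_{a,n}}
\def\dA{d_{\mathbf A}}

\begin{document}

\begin{frontmatter}
\title{A short proof of EPPA for antipodal metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kone\v cn\'y showed that the antipodal classes in Cherlin's list of metrically homogeneous graphs have the extension property for partial automorphisms (EPPA). We give a short proof which relies on no earlier EPPA or completion theorem and treats all diameters, bipartite or not, at once. A counting lemma about posets replaces the strengthened Herwig--Lascar theorem, and a rounding rule replaces the completion algorithm. The classes with Henson constraints are covered as well.
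\end{abstract}
\end{frontmatter}

\section{Introduction}
A \emph{partial automorphism} of a metric space $\str A$ is an isometry between two of its subspaces. It is an \emph{automorphism} if both subspaces are the whole of $\str A$. We are concerned with the following property, whose version for graphs was established by Hrushovski~\cite{Hrushovski}.

\begin{definition}
A finite metric space $\str B$ is an \emph{EPPA-witness} for its subspace $\str A$ if each partial automorphism of $\str A$ is a restriction of an automorphism of $\str B$. A class of finite metric spaces has \emph{EPPA} if it contains an EPPA-witness for each of its members.
\end{definition}

Solecki~\cite{Solecki} and Vershik~\cite{Vershik} obtained EPPA for the class of all finite metric spaces, and Conant~\cite{Conant} for integer-valued spaces without triangles of short odd perimeter. Solecki and Conant use the Herwig--Lascar theorem~\cite{HL}. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKNmetric} found an elementary proof of the first result, which removes non-metric cycles one size at a time.

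Further examples come from Cherlin's list~\cite{Cherlin} of \emph{metrically homogeneous graphs}, the connected graphs in whose path metric all isometries between finite subspaces extend to automorphisms. The \emph{antipodal} ones have finite diameter $\delta$ and exactly one vertex at distance $\delta$ from each vertex. We recall the corresponding classes of finite metric spaces in Sections~\ref{sec:antipodal} and~\ref{sec:henson}. Aranda et al.~\cite{Aranda} proved EPPA for the non-bipartite classes with $\delta$ even and the bipartite ones with $\delta$ odd. Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} settled the non-bipartite class with $\delta=3$ (see~\cite{BHK} for a recent refinement of their construction), and Kone\v cn\'y did the rest.

\begin{theorem}[Kone\v cn\'y~\cite{Konecny}]\label{thm:main}
All classes of antipodal metric spaces in Cherlin's list have EPPA.
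\end{theorem}

The proof in~\cite{Konecny} is the only one we know of. It has four cases and rests on two substantial results. One is the strengthening of the Herwig--Lascar theorem to structures with functions and a permuted language~\cite{HKN}. The other is the completion algorithm of~\cite{Aranda}, with the analysis of the cycles that obstruct it. The proof below needs neither, and one construction serves all four cases. It also includes the classes with Henson constraints, which~\cite{Konecny} treats in a remark.

Although we quote no results, we borrow several ideas. Representing vertices by sets, so that automorphisms come from permutations, is from Herwig and Lascar~\cite[Section~4.1]{HL}. Balancing the numbers of realisations of types goes back to Hrushovski~\cite{Hrushovski} and Herwig~\cite{Herwig}. Our poset is a parity-sensitive version of the poset of formal balls~\cite{EH}, and moving distances towards a middle value is the principle behind the completion in~\cite{Aranda}. The valuation functions of Section~\ref{sec:witness} are those of~\cite{EHKN}, and they are used in~\cite{Konecny} for the same purpose as here. Section~\ref{sec:henson} adapts a construction of Hodkinson and Otto~\cite{HO}. To our knowledge, the new parts are Lemma~\ref{lem:poset}, its use to build a metric witness in one step, and the rounding rule of Section~\ref{sec:rounding}.

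\section{Preliminaries}
All metric spaces are finite, non-empty and integer-valued. A space $\str A$ has vertex set $A$. The vertices of a \emph{triangle} need not be distinct, and \emph{perimeter} always means the perimeter of a triangle.

\subsection{Antipodal metric spaces}\label{sec:antipodal}
Fix integers $\delta\geq 3$ and $K$, where either $1\leq K\leq\frac\delta2$ (the \emph{non-bipartite} case) or $K=\delta$ (the \emph{bipartite} case).\footnote{For $\delta\leq 2$ the theorem is trivial. Lemma~\ref{lem:tight} still holds, and a tight space is its own EPPA-witness, since all its distinct non-antipodal vertices are at distance 1.} The class $\Aclass$ consists of the metric spaces with distances at most $\delta$ in which the sides $a,b,c$ of every triangle satisfy $a+b+c\leq 2\delta$ and, if $a+b+c$ is odd, also
$$2K\leq a+b+c\leq 2(\delta-K)+2\min(a,b,c).$$

Put $q=1$ in the non-bipartite case and $q=2$ in the bipartite case. Call a non-negative integer \emph{allowed} if it is even, or if $q=1$ and it exceeds $2K$. Thus allowed numbers are divisible by $q$, and an odd number greater than an allowed odd number is allowed.

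\begin{definition}
A \emph{loose space} is a metric space $(C,\rho)$ in which all perimeters are allowed, together with an isometric involution $u\mapsto -u$ such that $\rho(u,-u)=\delta$ for all $u$. It is \emph{tight} if $\rho(u,v)+\rho(u,-v)=\delta$ for all $u,v$. A partial automorphism is \emph{symmetric} if its domain is closed under the involution and it commutes with the involution.
\end{definition}

\begin{lemma}\label{lem:tight}
Every tight space belongs to $\Aclass$, and every $\str A\in\Aclass$ is a subspace of a tight space with vertex set $A\cup -A$. Every partial automorphism of a tight space extends to a symmetric one.
\end{lemma}
\begin{proof}
For $a,b,c\in\{0,\ldots,\delta\}$ consider the four numbers
$$a+b+c,\qquad a+(\delta-b)+(\delta-c),\qquad (\delta-a)+b+(\delta-c),\qquad (\delta-a)+(\delta-b)+c.$$
They have the same parity. The second is at most $2\delta$ if and only if $a\leq b+c$, and it is at least $2K$ if and only if $a+b+c\leq 2(\delta-K)+2a$. The last two behave similarly. So the triangle inequalities and the conditions defining $\Aclass$ together say precisely that all four numbers are allowed and at most $2\delta$.

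In a tight space, the four numbers of a triangle are its perimeter and the perimeters obtained by negating one vertex. Every perimeter $a+b+c$ is allowed, and it is at most $2\delta$ by the triangle inequality $a\leq(\delta-b)+(\delta-c)$. This proves the first claim.

Given $\str A=(A,d)\in\Aclass$, add a new vertex $-x$ for each $x\in A$, and put $d(-x,-y)=d(x,y)$ and $d(x,-y)=d(-x,y)=\delta-d(x,y)$. Negating a vertex of a triangle only permutes its four numbers, so $d$ is a pseudometric with all perimeters allowed. Identifying vertices at distance $0$ gives the required tight space.

Finally, if $\varphi$ is a partial automorphism of a tight space, the assignment $\pm x\mapsto\pm\varphi(x)$ preserves distances by tightness. In particular it is well defined and injective.
\end{proof}

\subsection{Representing posets by sets}

\begin{lemma}\label{lem:poset}
Let $(P,\preceq)$ be a finite poset and let $r\colon P\to\mathbb Z$ satisfy $r(a)<r(b)$ whenever $a\prec b$. There are a finite set $I$ and sets $X(a)\subseteq I$, $a\in P$, such that
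\begin{enumerate}
\item $a\preceq b$ if and only if $X(a)\subseteq X(b)$, and
\item for every isomorphism $f$ between induced subposets of $P$ which preserves $r$, there is a permutation $\pi$ of $I$ with $\pi(X(a))=X(f(a))$ for all $a\in\dom(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=|P|$ and define the \emph{weight} of $S\subseteq P$ as the sum of $m^{-r(a)}$ over the minimal elements $a$ of $S$. If $U\subsetneq V$ are up-sets (upward closed subsets of $P$), then $U$ is lighter than $V$. Indeed, some minimal element $a$ of $V$ is not in $U$. Deleting it leaves an up-set containing $U$. The weight loses the term $m^{-r(a)}$ and gains fewer than $m$ terms, each at most $m^{-r(a)-1}$, so it decreases. Repeat this until $U$ is reached.

We build a list $(U_i)_{i\in I}$ of up-sets, with repetitions, and write $N(S)$ for the number of $i$ with $S\subseteq U_i$. Start by listing every up-set once. Adding a copy of $U$ increases $N(U)$ by one and changes $N$ on no other up-set of equal or greater weight. So we can go through the weights in decreasing order, each time adding copies of the up-sets of the current weight until $N$ is constant on them. In the end, the value of $N$ on an up-set depends only on its weight. The same follows for arbitrary $S\subseteq P$, because taking the upward closure changes neither $N(S)$ nor the minimal elements.

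Put $X(a)=\{i\in I: a\in U_i\}$. The first statement holds because all $U_i$ are up-sets and $\{b: a\preceq b\}$ is among them. Now let $f\colon Y\to Z$ be as in the second statement. It preserves weights, so $N(S)=N(f(S))$ for all $S\subseteq Y$. By inclusion--exclusion, for each $T\subseteq Y$,
$$|\{i: U_i\cap Y=T\}|=\sum_{T\subseteq S\subseteq Y}(-1)^{|S\setminus T|}N(S)=|\{i: U_i\cap Z=f(T)\}|.$$
As $T$ varies, the sets on the left partition $I$, and so do those on the right. Let $\pi$ map each set on the left bijectively to the corresponding set on the right. For $a\in Y$ we then have $a\in U_i$ if and only if $f(a)\in U_{\pi(i)}$, as required.
\end{proof}

\section{The classes without Henson constraints}\label{sec:main}
By Lemma~\ref{lem:tight}, EPPA for $\Aclass$ reduces to the following statement.

\begin{prop}\label{prop:main}
Every tight space has a tight EPPA-witness.
\end{prop}

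Throughout this section, $\str A=(A,\dA)$ is a fixed tight space.

\subsection{Motivation}
We first settle for a witness which is only loose. Think of a pair $(x,k)$ as the ball of radius $k$ around $x$. Distances can be read off from inclusions between balls, and Lemma~\ref{lem:poset} represents the balls by sets so that partial automorphisms become permutations.

The resulting metric $\rho$ will be an upper bound for a tight metric $d$, which confines $d(u,v)$ between $\delta-\rho(u,-v)$ and $\rho(u,v)$. It turns out that one can simply take the value closest to $\frac\delta2$. There may be two such values: for $\delta=3$, $K=1$ and $\rho(u,v)=\rho(u,-v)=2$, we have to decide which of the two distances becomes $1$. Valuation functions will make these decisions without destroying the automorphisms we need.

\subsection{A loose witness}
A \emph{loose witness} for $\str A$ is a loose space $\str C$ containing $\str A$, with the same distances and involution on $A$, such that every symmetric partial automorphism of $\str A$ extends to a symmetric automorphism of $\str C$.

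\begin{lemma}\label{lem:loose}
The space $\str A$ has a loose witness.
\end{lemma}
\begin{proof}
\emph{The poset.} On $P=A\times\{0,\ldots,\delta\}$ put $r(x,k)=k$ and
$$(x,k)\preceq(y,k+\ell)\iff \ell\geq\dA(x,y)\text{ and }\ell+\dA(x,y)\text{ is allowed}.$$
This relation is reflexive, and $r$ strictly increases along it on distinct elements. For transitivity, let $(x,k)\preceq(y,k+\ell)\preceq(z,k+\ell+\ell')$ and put $a=\dA(x,y)$, $b=\dA(y,z)$, $c=\dA(x,z)$. Then $\ell+\ell'\geq a+b\geq c$. The allowed numbers $\ell+a$, $\ell'+b$ and $a+b+c$ are all at most $t=\ell+\ell'+c$ by the triangle inequality, and their sum has the parity of $t$. If $t$ is odd, one of them is odd, so $t$ is allowed in any case. Thus Lemma~\ref{lem:poset} applies and gives sets $X(x,k)\subseteq I$.

\medskip
\emph{The metric.} A \emph{code} $u$ consists of sets $u^+_0,\ldots,u^+_\delta,u^-_0,\ldots,u^-_\delta\subseteq I$ and a residue $\beta_u\in\mathbb Z_q$. Say that an integer $\ell\geq0$ \emph{links} codes $u$ and $v$ if $\ell\equiv\beta_u+\beta_v\pmod q$ and
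$$u^*_k\subseteq v^*_{k+\ell}\quad\text{and}\quad v^*_k\subseteq u^*_{k+\ell}\qquad\text{for all }*\in\{+,-\}\text{ and }0\leq k\leq\delta-\ell.$$
Any two codes are linked by $\delta+1$ or $\delta+2$, and they are linked by $0$ exactly when they are equal. If $\ell$ links $u,v$ and $\ell'$ links $v,w$, then $\ell+\ell'$ links $u,w$. Hence the least number $\rho(u,v)$ linking $u$ and $v$ defines a metric on the codes.

Let $-u$ arise from $u$ by exchanging each $u^+_k$ with $u^-_k$ and adding $\delta$ to $\beta_u$. This is an isometric involution. The group $\Gamma=\Sym(I)\times\mathbb Z_q$ acts on codes by applying a permutation to all the sets and adding a constant to the residue. It acts by isometries which commute with the involution.

Fix $x_0\in A$ and give each $x\in A$ the code $\hat x$ with $\hat x^\pm_k=X(\pm x,k)$ and $\beta_{\hat x}=\dA(x_0,x)\bmod q$. Perimeters in $\str A$ are divisible by $q$, so
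\begin{equation}\label{eq:parity}
\beta_{\hat x}+\beta_{\hat y}\equiv\dA(x,y)\pmod q.
\end{equation}
In particular, the code of $-x$ is $-\hat x$. By~\eqref{eq:parity} and the first part of Lemma~\ref{lem:poset}, for $0\leq\ell\leq\delta$ we have
\begin{equation}\label{eq:links}
\ell\text{ links }\hat x\text{ and }\hat y\iff\ell\geq\dA(x,y)\text{ and }\ell+\dA(x,y)\text{ is allowed}.
\end{equation}
Therefore $\rho(\hat x,\hat y)=\dA(x,y)$, and $x\mapsto\hat x$ is an embedding.

\medskip
\emph{The witness.} Let $C=\{g(\hat x): g\in\Gamma,\ x\in A\}$. This set is closed under the involution, and $\rho(u,-u)=\delta$ for all $u\in C$. Consider a triangle in $C$ with perimeter $t$. After applying an element of $\Gamma$, one of its vertices is some $\hat x$, and going around the triangle shows that $t$ links $\hat x$ with itself. If $q=2$, this makes $t$ even. If $q=1$, then either $t>\delta\geq2K$, or $t$ is allowed by~\eqref{eq:links}. So $(C,\rho)$ is a loose space.

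Let $\varphi$ be a symmetric partial automorphism of $\str A$. The second part of Lemma~\ref{lem:poset}, applied to $(x,k)\mapsto(\varphi(x),k)$, gives a permutation of $I$ which maps $X(\pm x,k)$ to $X(\pm\varphi(x),k)$ for all $x\in\dom(\varphi)$ and all $k$. By~\eqref{eq:parity}, $\varphi$ changes all residues by the same constant. This permutation and this constant form an element of $\Gamma$ which extends $\varphi$.
\end{proof}

\subsection{Rounding to a tight space}\label{sec:rounding}
Let $(B,\rho)$ be any loose space. The triangle $u,v,-v$ shows that $\rho(u,v)+\rho(u,-v)$ is at least $\delta$ and congruent to $\delta$ modulo $q$. So there is a non-empty arithmetic progression
$$J(u,v)=\{\delta-\rho(u,-v),\ \ldots,\ \rho(u,v)\}$$
with difference $q$. A \emph{sign function} is a map $s\colon B^2\to\{1,-1\}$ with $s(u,v)=s(v,u)=-s(u,-v)$. Given one, the \emph{rounding} of $\rho$ is defined by
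$$d(u,v)=\text{the element of $J(u,v)$ closest to }\tfrac\delta2,$$
where in a tie we take the larger element if $s(u,v)=1$ and the smaller one otherwise.

\begin{lemma}\label{lem:round}
With the same involution, $(B,d)$ is a tight space.
\end{lemma}
\begin{proof}
We have $J(u,u)=\{0\}$, $J(u,v)=J(v,u)$ and $J(u,-v)=\delta-J(u,v)$. Hence $d(u,u)=0$, $d$ is symmetric and $d(u,-v)=\delta-d(u,v)$, which also gives $d(-u,-v)=d(u,v)$. Moreover $d\leq\rho$ and $d\equiv\rho\pmod q$, so all $d$-perimeters are divisible by $q$. If $j<\frac{\delta-q}2$, then $j+q$ is strictly closer to $\frac\delta2$ than $j$ is. Consequently,
\begin{equation}\label{eq:short}
d(u,v)<\tfrac{\delta-q}{2}\implies d(u,v)=\rho(u,v).
\end{equation}
Since $\delta>q$, it follows that $d(u,v)>0$ for $u\neq v$.

Suppose that $d(u,w)>d(u,v)+d(v,w)$. As the two sides are congruent modulo $q$, this is equivalent to
$$d(u,v)+d(v,w)+d(w,-u)\leq\delta-q.$$
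Replacing $(u,v,w)$ by $(v,w,-u)$ permutes the three summands cyclically, so we may assume that the third is the largest. The first two are positive, because a violation of the triangle inequality needs $u\neq v$ and $v\neq w$. Each of them is therefore less than $\frac{\delta-q}2$, and~\eqref{eq:short} gives the contradiction
$$d(u,w)\leq\rho(u,w)\leq\rho(u,v)+\rho(v,w)=d(u,v)+d(v,w).$$
So $d$ is a metric.

It remains to see, for $q=1$, that a $d$-perimeter less than $2K$ is allowed. By the triangle inequality, the sides of such a triangle are at most $K-1<\frac{\delta-1}2$. By~\eqref{eq:short} its perimeter is then also a $\rho$-perimeter, and hence allowed.
\end{proof}

\subsection{Constructing the witness}\label{sec:witness}
Let $\str C=(C,\rho)$ be any loose witness for $\str A$. Write $\bar u=\{u,-u\}$ and $D=\{\bar u:u\in C\}$. Let $B$ be the set of all pairs $(u,\chi)$, where $u\in C$ and $\chi\colon D\to\{1,-1\}$ is a \emph{valuation function}. Put
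$$-(u,\chi)=(-u,-\chi),\qquad s\bigl((u,\chi),(v,\xi)\bigr)=\chi(\bar v)\,\xi(\bar u).$$
Let the $\rho_B$-distance of distinct vertices $(u,\chi)$ and $(v,\xi)$ be $\rho(u,v)$ if $u\neq v$, and $2$ if $u=v$. A triangle on three distinct vertices of $B$ either has the sides of a triangle of $\str C$, or has sides $2,a,a$ with $a\geq1$. So $(B,\rho_B)$ is a loose space, and $s$ is a sign function on it. Let $d$ be the rounding of $\rho_B$. By Lemma~\ref{lem:round}, $\str B=(B,d)$ is tight.

Since $\str A$ is already tight, rounding has no choice to make above $A$:
\begin{equation}\label{eq:nochoice}
J\bigl((x,\chi),(y,\xi)\bigr)=\{\dA(x,y)\}\qquad\text{for all $x,y\in A$ with $\bar x\neq\bar y$ and all $\chi,\xi$.}
\end{equation}
Choose $\sigma\colon A\to\{1,-1\}$ with $\sigma(-x)=-\sigma(x)$, and let $\psi(x)=(x,\chi_x)$, where $\chi_x$ is the constant function with value $\sigma(x)$. Then $\psi(-x)=-\psi(x)$, and together with~\eqref{eq:nochoice} this shows that $\psi$ embeds $\str A$ isometrically into $\str B$.

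\subsection{Extending partial automorphisms}\label{sec:extending}
Let $\varphi$ be a partial automorphism of $\str A$. By Lemma~\ref{lem:tight} we may take it to be symmetric, so it extends to a symmetric automorphism $g$ of $\str C$, which also permutes $D$. Put $E=\{\bar x:x\in\dom(\varphi)\}$. For $\bar x\in E$, the sign $\tau(\bar x)=\sigma(x)\sigma(\varphi(x))$ does not depend on the choice of $x$ in $\bar x$. For $e,f\in D$ let
$$\varepsilon(e,f)=\begin{cases}
\tau(e)&\text{if }e\in E,\\
\tau(f)&\text{if }e\notin E\text{ and }f\in E,\\
1&\text{otherwise},
\end{cases}$$
and define $\theta\colon B\to B$ by
$$\theta(u,\chi)=(g(u),\chi'),\qquad\text{where }\chi'(g(f))=\varepsilon(\bar u,f)\,\chi(f)\text{ for all }f\in D.$$
For $x\in\dom(\varphi)$ we have $\tau(\bar x)\sigma(x)=\sigma(\varphi(x))$, and thus $\theta(\psi(x))=\psi(\varphi(x))$.

The map $\theta$ is a bijection which preserves $\rho_B$ and commutes with the involution, so it preserves $J$. It multiplies $s((u,\chi),(v,\xi))$ by $\varepsilon(\bar u,\bar v)\varepsilon(\bar v,\bar u)$. This factor is $1$ unless $\bar u$ and $\bar v$ are distinct members of $E$, and in that case the sign is irrelevant by~\eqref{eq:nochoice}. Hence $\theta$ preserves $d$. After identifying $\str A$ with its image under $\psi$, we see that $\str B$ is an EPPA-witness for $\str A$. This proves Proposition~\ref{prop:main}.\qed

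\section{The classes with Henson constraints}\label{sec:henson}
For $\delta\geq4$ and $n\geq3$, Cherlin's list also contains the class $\Hclass$. It consists of the members of $\mathcal A^\delta_1$ in which no $n$ vertices split into two (possibly empty) parts with distance $1$ inside the parts and $\delta-1$ between them. In this section, therefore, $K=q=1$, and every perimeter of every metric space is allowed.

An \emph{$n$-clique} is a set of $n$ vertices at mutual distance $1$. Negating one part turns a forbidden configuration into an $n$-clique, and negating some vertices of an $n$-clique gives a forbidden configuration. So a space $\str A\in\mathcal A^\delta_1$ lies in $\Hclass$ if and only if the tight space on $A\cup-A$ has no $n$-clique.

\begin{prop}\label{prop:henson}
Let $\delta\geq4$ and $K=1$. Every tight space $\str A$ without $n$-cliques has a tight EPPA-witness without $n$-cliques.
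\end{prop}
\begin{proof}
Since $1<\frac{\delta-1}2$, it follows from~\eqref{eq:short} that every $n$-clique in the space $\str B$ of Section~\ref{sec:witness} projects to an $n$-clique of $\str C$. It is thus enough to find a loose witness without $n$-cliques.

Start with any loose witness $\str C=(C,\rho)$, and let $\mathcal R$ be the family of all sets $Q\cup-Q$, where $Q$ is an $n$-clique of $\str C$. Let $C'$ consist of the pairs $(u,\gamma)$, where $u\in C$ and $\gamma$ assigns a colour from $\{1,\ldots,n-1\}$ to each $R\in\mathcal R$ containing $u$. Put $-(u,\gamma)=(-u,\gamma)$. Distinct vertices $(u,\gamma)$ and $(v,\eta)$ get distance $1$ if $\rho(u,v)=1$ and $\gamma(R)\neq\eta(R)$ for every $R\in\mathcal R$ containing $u$ and $v$. Otherwise they get distance $\max(2,\rho(u,v))$.

Each new distance is at least the corresponding value of $\rho$, and equals it if it exceeds $2$. Hence the triangle inequality holds, and we obtain a loose space $\str C'$. An $n$-clique of $\str C'$ would project to an $n$-clique $Q$ of $\str C$, and its vertices would give $n$ different colours to $Q\cup-Q$. So there is none.

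Each $R\in\mathcal R$ consists of $n$ pairs $\bar u$, of which at most $n-1$ lie in $A$. Give those pairs different colours, and for $x\in R\cap A$ let $\gamma_x(R)$ be the colour of $\bar x$. Then $x\mapsto(x,\gamma_x)$ is an isometric embedding of $\str A$ into $\str C'$ which respects the involution.

Let $\varphi$ be a symmetric partial automorphism of $\str A$, and let $g$ be a symmetric automorphism of $\str C$ extending it. For each $R\in\mathcal R$, the map $\gamma_x(R)\mapsto\gamma_{\varphi(x)}(g(R))$, where $x\in R\cap\dom(\varphi)$, is well defined and injective. Extend it to a permutation $\pi_R$ of the colours. Then $(u,\gamma)\mapsto(g(u),\gamma')$, where $\gamma'(g(R))=\pi_R(\gamma(R))$, is a symmetric automorphism of $\str C'$ which extends $\varphi$.
\end{proof}

\section{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\str A\in\Aclass$, extend it to a tight space by Lemma~\ref{lem:tight} and let $\str B$ be the witness for that space given by Proposition~\ref{prop:main}. Then $\str B$ is an EPPA-witness for $\str A$, and it belongs to $\Aclass$ by Lemma~\ref{lem:tight}. For $\str A\in\Hclass$, use Proposition~\ref{prop:henson} instead.
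\end{proof}

Lemma~\ref{lem:poset} is not specific to antipodal spaces. Take any integer-valued metric space, let $\delta$ bound its distances, put $K=q=1$, and omit the involution and the sets $u^-_k$ from the proof of Lemma~\ref{lem:loose}. The space of all codes is then an EPPA-witness. This proves the theorem of Solecki and Vershik for integer distances, without any removal of non-metric cycles.

\end{document}
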